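\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\End}{End}
\newcommand{\Inv}{\mathcal{R}^{INV}}
\newcommand{\RicFlat}{\mathcal{RIC}_{=0}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Non-negative scalar curvature and the square of an eigenspinor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
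Schick and Wraith showed that the invariants of positive scalar curvature
metrics which come from Dirac operators extend to non-negative scalar
curvature, because the metrics with a parallel spinor on the universal cover
form separate components. This note gives a short proof of their theorem which
uses neither the classification and deformation theory of special holonomy, nor
the splitting theorem, nor the Ricci flow. The main step is to take the tensor
square of an eigenspinor. For non-negative scalar curvature, this shows that
the non-zero Dirac eigenvalues are bounded away from zero by half the first
positive eigenvalue of $d+d^*$.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the topology of spaces of positive scalar curvature
metrics comes from the invertibility of the Dirac operator, see for instance
\cite{Hi}, \cite{BERW}. If the scalar curvature is only non-negative,
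invertibility can fail. Schick and Wraith \cite{SW} proved that the topological
conclusions survive all the same. Our purpose is to give an elementary proof of
this.

Throughout, $M$ is a closed connected spin manifold of dimension $n\ge2$, with
fundamental group $\pi$ and universal cover $\tilde M$. Spaces of metrics carry
the $C^\infty$-topology. We keep the notation of \cite{SW}.

\begin{definition}
We write $\cP$, $\cN$ and $\RicFlat$ for the spaces of metrics on $M$ with
$\scal>0$, with $\scal\ge0$ and with $\Ric=0$ respectively, and put
$\cP^\sharp:=\cP\cup\RicFlat\subset\cN$.
\end{definition}

The first step in \cite{SW} is to show, by means of the Ricci flow, that
$\cP^\sharp$ and $\cN$ are weakly homotopy equivalent. Our proof of the main
results does not need this step. For completeness we include a direct argument,
which gives slightly more.

\begin{theorem}[compare {\cite[Theorem 1.2]{SW}}]\label{thm:heq}
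The space $\cN$ is homotopy equivalent to $\cP^\sharp$ via the inclusion map.
\end{theorem}

The real difficulty lies in passing from $\cP$ to $\cP^\sharp$. Let $C^*\pi$ be
the maximal real group $C^*$-algebra, let $L:=\tilde M\times_\pi C^*\pi$ be the
Mishchenko line bundle, and let $\D_L$ be the Dirac operator twisted by $L$.

\begin{definition}
Let $\Inv$ be the space of metrics for which $\D_L$ is invertible, and put
\[
\RicFlat^{INV}:=\RicFlat\cap\Inv,\qquad \RicFlat^{s}:=\RicFlat\setminus\Inv .
\]
Let $\cS$ be the space of metrics on $M$ whose lift to $\tilde M$ has a
non-zero parallel spinor.
\end{definition}

The following two statements make up the main result of \cite{SW}. There they
are formulated with ``a union of path-components'' in place of the stronger
``open and closed''.

\begin{theorem}[compare {\cite[Theorem 1.6]{SW}}]\label{thm:ric}
Both parts of the decomposition $\RicFlat=\RicFlat^{INV}\amalg\RicFlat^s$ are
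open and closed in $\RicFlat$. Moreover $\RicFlat^s=\cS$, and every metric in
this space has special holonomy, that is, its restricted holonomy group is a
proper subgroup of $SO(n)$.
\end{theorem}

\begin{theorem}[compare {\cite[Theorem 1.7]{SW}}]\label{thm:main}
The space $\RicFlat^s$ is open and closed in $\cN$ and in $\cP^\sharp$, hence a
union of path-components of each, and
\[
\cP\ \subset\ \cP^\sharp\setminus\RicFlat^s\ \subset\
\cN\setminus\RicFlat^s\ \subset\ \Inv .
\]
If $\cP\neq\emptyset$, the inclusion $\cP\hookrightarrow\Inv$ extends to a
continuous map $\cN\to\Inv$. Thus any homotopical non-triviality of $\cP$ which
is detected in $\Inv$ persists in $\cP^\sharp$ and in $\cN$.
\end{theorem}

The proof in \cite{SW} rests on two deep results. Dai, Wang and Wei
\cite[Theorem 4.2]{DWW} showed that a metric with a parallel spinor cannot be
perturbed to positive scalar curvature. Ammann, Kr\"oncke, Weiss and Witt
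\cite[Corollary 3]{AKWW}, extending work of M.~Wang \cite{Wa2}, showed that
parallel spinors persist under Ricci flat deformations. Both depend on the
classification of holonomy groups and on the unobstructedness of deformations
of Calabi--Yau, hyperk\"ahler, $G_2$ and $\Spin(7)$ metrics. To bring these
results to bear on $\D_L$, Schick and Wraith use the Cheeger--Gromoll structure
theorem \cite{CG} and a Floquet--Bloch theory for Hilbert modules over
virtually abelian groups.

We use none of these. The two deformation theorems are replaced by a single
eigenvalue estimate, which we have not found in the literature. By a \emph{flat
Euclidean bundle} we mean a real vector bundle of finite positive rank with a
metric and a flat metric connection.

\begin{theorem}\label{thm:gap}
Let $g\in\cN$ and let $E\to M$ be a flat Euclidean bundle. Let $\mu$ be the
smallest positive eigenvalue of $|d+d^*|$ on forms of all degrees with values
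in $E\otimes E$. Then every non-zero eigenvalue $\lambda$ of the twisted Dirac
operator $\D_E$ satisfies $|\lambda|\ge\mu/2$.
\end{theorem}

The constant is sharp: on $\R^n/(2\pi\mathbb Z)^n$, with trivial $E$ and
spinors antiperiodic in exactly one direction, $\mu=1$ and $|\lambda|=1/2$
occurs. The use of the estimate is as follows. The kernel of $d+d^*$ has the
same dimension for all metrics, so $\mu$ is locally bounded away from zero.
Hence a zero eigenvalue of $\D_E$ cannot move as long as the metric stays in
$\cN$. The structure theorem and the Floquet--Bloch theory are replaced, in
turn, by a Poincar\'e inequality on one compact subset of $\tilde M$.

Several ingredients have precedents. Squaring a spinor to obtain forms is
classical, see \cite{Wa1} for parallel spinors. Ammann and Sprouse \cite{AS}
point out, in their study of small eigenvalues, that arguments based on the
topological invariance of the number of harmonic forms do not apply directly to
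spinors. Ge and Yang \cite{GY} transfer a spectral gap in the opposite
direction, from spinors to functions, on minimal hypersurfaces of spheres.
Poincar\'e inequalities were applied to $\D_L$ by Schick \cite{Sch}, who proved
invertibility if $\scal\ge0$ and $\scal\not\equiv0$, and by Tony
\cite[Section 3]{To}, who obtains Ricci flatness in this way and then follows
\cite{SW} to find a parallel spinor. Related compactness arguments on the
universal cover appear in \cite{WZ} and \cite{BC}. Finally, the proof of
Theorem \ref{thm:heq} is a version with parameters of a deformation due to
Bourguignon, see \cite{KW}.

Section \ref{sec:geom} contains the proofs of Theorems \ref{thm:heq} and
\ref{thm:gap}, shows that $\cS$ is open and closed in $\cN$, and reduces Theorem
\ref{thm:main} to the identity $\cN\setminus\Inv=\cS$. In Section
\ref{sec:twist} we prove this identity and Theorem \ref{thm:ric}.

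\section{Proofs of the geometric statements}\label{sec:geom}

We first dispose of Theorem \ref{thm:heq}. Nothing later depends on it.

\begin{proof}[Proof of Theorem \ref{thm:heq}]
The linearization of the scalar curvature at $g$ is
$\scal'(h)=\Delta\operatorname{tr}h+\delta\delta h-\langle\Ric,h\rangle$, with
$\Delta\ge0$, see \cite[1.174]{Be}. Let $c$ be the mean value of $|\Ric|^2$.
Then $c+\scal'(\Ric)$ has mean zero, so it equals $(n-1)\Delta f$ for a unique
$f$ of mean zero. Put $h(g):=fg-\Ric$. By elliptic regularity $h(g)$ is
continuous in $g$, and it vanishes on $\RicFlat$. Since
$\scal'(fg)=(n-1)\Delta f-f\,\scal$, we have
\[
\scal_{g+th(g)}=(1-tf)\,\scal_g+tc+O(t^2),
\]
uniformly on $M$ and locally uniformly in $g$. On $\cN\setminus\RicFlat$ we
have $c>0$. Each point of this space therefore has a neighbourhood and an
$\varepsilon\in(0,1]$ such that $g+th(g)\in\cP$ for all $g$ in the
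neighbourhood and $0<t\le\varepsilon$. A partition of unity yields a continuous
function $\varepsilon\colon\cN\setminus\RicFlat\to(0,1]$ with
$g+th(g)\in\cP$ for $0<t\le\varepsilon(g)$. Extend it by zero and set
$H_s(g):=g+s\,\varepsilon(g)h(g)$ for $s\in[0,1]$. This homotopy is continuous
also along $\RicFlat$, because $h$ vanishes there and $\varepsilon$ is bounded.
As $H_0=\mathrm{id}$ and $H_s(\cN)\subset\cP^\sharp$ for $s>0$, the map $H_1$
is a homotopy inverse of the inclusion.
\end{proof}

We now fix our conventions for spinors. \emph{All tensor products and inner
products are real.} We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for
pointwise inner products and norms, and $(\cdot,\cdot)$ and $\|\cdot\|$ for
their $L^2$-versions. The spinor bundle $S$ is associated to a non-zero finite
dimensional Euclidean $\Cl_n$-module $\Sigma$ on which vectors act
skew-symmetrically. This covers complex and $\Cl_n$-linear spinors, by
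forgetting structure. For a flat twisting bundle $E$ we have the
Schr\"odinger--Lichnerowicz formula \cite[II.8.17]{LM}
\begin{equation}\label{eq:SL}
\D_E^2=\nabla^*\nabla+\tfrac14\scal .
\end{equation}
As a representation of $\Spin(n)$, the complexification of any $\Sigma$ is a
multiple of the complex spinor representation. So neither the space $\cS$ nor,
by \eqref{eq:SL}, the set of eigenvalues of $\D_E^2$ depends on $\Sigma$. In
this section we may therefore choose $\Sigma$ so that the following standard
fact holds in all dimensions.

\begin{lemma}\label{lem:forms}
Let $E$ be a flat Euclidean bundle and $W:=S\otimes E$. Let
$B=\sum_ie_i\nabla_{e_i}$ be the Dirac operator of $W\otimes W$, with the
tensor product connection and Clifford multiplication on the first factor. For
a suitable $\Sigma$, the operator $B$ is isometrically equivalent to a direct
sum of copies of $d+d^*$ on $\Omega^*(M;E\otimes E)$.
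\end{lemma}

\begin{proof}
Choose $N\ge n$ divisible by $8$, and let $\Sigma$ be the irreducible real
$\Cl_N$-module. Then $\Sigma\otimes\Sigma=\End(\Sigma)=\Cl_N$, see
\cite[Section I.4]{LM}, and the monomials $e_I$ are orthogonal and of equal
length. Clifford multiplication on the first factor becomes left
multiplication, and the action of $\Spin(n)$ becomes conjugation. Since
$e_{n+1},\dots,e_N$ commute with $\Spin(n)$, the decomposition
\[
\Cl_N=\bigoplus_{J\subset\{n+1,\dots,N\}}\Cl_n\,e_J
\]
into copies of $\Cl_n$ respects both operations. Thus $S\otimes S$, with its
connection and Clifford multiplication, is an orthogonal sum of copies of
$\Cl(M)\cong\Lambda^*T^*M$, whose Dirac operator is $d+d^*$
\cite[II.5.12]{LM}. Now tensor with the flat bundle $E\otimes E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\D_E\psi=\lambda\psi$ with $\psi\ne0$, and put $\Phi:=\psi\otimes\psi$. In
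a local orthonormal frame,
\[
B\Phi=\lambda\Phi+R,\qquad R:=\sum_ie_i\psi\otimes\nabla_{e_i}\psi .
\]
As the inner product is real, $\langle e_i\psi,\psi\rangle=0$ and
$\langle e_i\psi,e_j\psi\rangle=\delta_{ij}|\psi|^2$. Hence
\[
\langle R,\Phi\rangle=0,\qquad |R|^2=|\psi|^2|\nabla\psi|^2 .
\]
Apply \eqref{eq:SL} to $\psi$, pair with $|\psi|^2\psi$ and integrate by parts.
Since $\scal\ge0$, this gives
\[
\lambda^2\|\Phi\|^2=\lambda^2\int_M|\psi|^4
=\int_M\Bigl(|\psi|^2|\nabla\psi|^2+\tfrac12\bigl|d|\psi|^2\bigr|^2
+\tfrac14\scal\,|\psi|^4\Bigr)\ \ge\ \|R\|^2 .
\]
By Lemma \ref{lem:forms}, every eigenvalue $\beta$ of $B$, zero included,
satisfies $\mu|\beta|\le\beta^2$. Expanding $\Phi$ in eigensections of $B$, we
conclude that
\[
\mu|\lambda|\,\|\Phi\|^2=\mu\,|(B\Phi,\Phi)|\le\|B\Phi\|^2
=\lambda^2\|\Phi\|^2+\|R\|^2\le2\lambda^2\|\Phi\|^2 .
\]
For $\lambda\neq0$ this is the assertion.
\end{proof}

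To apply the estimate, we describe $\cS$ in terms of the sets
\[
\cN_E:=\{g\in\cN\mid\ker\D_E\ne0\}.
\]
Every flat Euclidean bundle has the form $E=\tilde M\times_\pi V$ for an
orthogonal representation $V$ of $\pi$. Sections of $S\otimes E$ are then the
$\pi$-invariant sections of $\tilde S\otimes V$, where $\tilde S$ is the
pull-back of $S$ to $\tilde M$. The first half of the next proof is the usual
argument, as in \cite[Section 3]{SW}.

\begin{lemma}\label{lem:union}
We have $\cS\subset\RicFlat$, and $\cS$ is the union of the sets $\cN_E$ over
all flat Euclidean bundles $E$.
\end{lemma}

\begin{proof}
If $g\in\cN_E$, then a non-zero element of $\ker\D_E$ is parallel by
\eqref{eq:SL}. The components of its lift with respect to a basis of $V$ are
parallel spinors on $\tilde M$, not all zero. So $g\in\cS$.

Conversely, let $g\in\cS$. The curvature of the spinor bundle satisfies
$\Ric(X)\varphi=-2\sum_ie_iR^S(X,e_i)\varphi$, see \cite[Section 3.1]{Fr}.
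Taking $\varphi\ne0$ parallel shows that $g$ is Ricci flat, so $g\in\cN$. Let
$V$ be the space of parallel spinors on $\tilde M$. It is finite dimensional,
and $\pi$ acts on it preserving the pointwise inner product, which is constant.
If $(\varphi_a)$ is an orthonormal basis of $V$, then
$\sum_a\varphi_a\otimes\varphi_a$ is a non-zero, parallel, $\pi$-invariant
section of $\tilde S\otimes V$. Hence $g\in\cN_E$ for $E=\tilde M\times_\pi V$.
\end{proof}

\begin{proposition}\label{prop:clopen}
The space $\cS$ is open and closed in $\cN$.
\end{proposition}

\begin{proof}
Identify the spinor bundles of nearby metrics isometrically, as in \cite{BG}.
The spinor connection then depends continuously on the metric.

Fix a flat Euclidean bundle $E$. The coefficients of $\D_E$ and of $d+d^*$ on
$\Omega^*(M;E\otimes E)$ are continuous in $g$, as are the $L^2$-inner
products. By the elliptic estimate and the min-max principle, the $k$-th
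eigenvalue of the square of either operator, counted with multiplicity, is
continuous in $g$ for each $k$. In particular the smallest eigenvalue $\nu(g)$
of $|\D_E|$ is continuous. By the Hodge theorem, $\mu(g)^2$ is the $(b+1)$-st
eigenvalue of $(d+d^*)^2$, where $b=\dim H^*(M;E\otimes E)$ does not depend on
$g$. So $\mu(g)$ is continuous too. Theorem \ref{thm:gap} now gives
\[
\cN_E=\{g\in\cN\mid\nu(g)=0\}=\{g\in\cN\mid\nu(g)<\mu(g)/2\},
\]
which is open in $\cN$. By Lemma \ref{lem:union}, $\cS$ is open in $\cN$.

For closedness, fix $x\in M$. A metric lies in $\cS$ if and only if some unit
vector of $S_x$ is fixed by parallel transport around all contractible loops at
$x$. Let $g_j\to g$ with $g_j\in\cS$, and choose such a vector for each $g_j$.
A subsequence of these vectors converges. Parallel transport around any given
loop is continuous in the metric, so the limit shows that $g\in\cS$.
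\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the identity $\cN\setminus\Inv=\cS$, which is Proposition
\ref{prop:inv} below. Together with $\cS\subset\RicFlat$ it gives
$\RicFlat^s=\cS$ and the asserted inclusions. By Proposition
\ref{prop:clopen}, this space is open and closed in $\cN$, and hence in
$\cP^\sharp$. The map $\cN\to\Inv$ which is the inclusion on $\cN\setminus\cS$
and sends $\cS$ to one point of $\cP$ is therefore continuous.
\end{proof}

\section{Twisted Dirac operators and parallel spinors}\label{sec:twist}

It remains to determine when $\D_L$ is invertible. In this section the metric
is fixed and the Clifford module $\Sigma$ is arbitrary. We begin with an
inequality which holds uniformly for all flat twists, including those of
infinite rank.

\begin{lemma}\label{lem:poincare}
If $g\notin\cS$, there is a constant $C$ with the following property. For every
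orthogonal representation of $\pi$ on a separable real Hilbert space $V$, and
every smooth section $\psi$ of $S\otimes(\tilde M\times_\pi V)$, we have
$\|\psi\|\le C\|\nabla\psi\|$.
\end{lemma}

\begin{proof}
Exhaust $\tilde M$ by compact connected domains $K_1\subset K_2\subset\cdots$
with smooth, possibly empty, boundary. Evaluation at a point $x\in K_1$
identifies the spaces of parallel spinors on the $K_j$ with a decreasing
sequence of subspaces of $\tilde S_x$. Their intersection is zero because
$g\notin\cS$, so they are eventually zero. Choose $K=K_j$ so large that it
carries no non-zero parallel spinor and projects onto $M$. Then there is $C_0$
such that
\begin{equation}\label{eq:K}
\int_K|\varphi|^2\le C_0\int_K|\nabla\varphi|^2
\end{equation}
for all smooth spinors $\varphi$ on $K$. Otherwise there would be spinors
$\varphi_k$ of norm one in $L^2(K)$ with $\nabla\varphi_k\to0$ in $L^2(K)$, and
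by Rellich's theorem a subsequence would converge to a non-zero parallel
spinor.

Summing over an orthonormal basis of $V$, we see that \eqref{eq:K} holds with
the same constant for sections of $\tilde S\otimes V$, in particular for the
lift $\tilde\psi$ of $\psi$. By compactness there is $m$ such that each point
of $M$ has between $1$ and $m$ preimages in $K$. Therefore
\[
\|\psi\|^2\le\int_K|\tilde\psi|^2\le C_0\int_K|\nabla\tilde\psi|^2
\le C_0m\,\|\nabla\psi\|^2 .\qedhere
\]
\end{proof}

Next we recall the definition of $\D_L$. Put $A:=C^*\pi$. A smooth section of
$S\otimes L$ is a $\pi$-invariant section $u$ of $\tilde S\otimes A$. Locally
$u=\sum_as_a\otimes u_a$ for an orthonormal frame $(s_a)$, and one sets
\[
(u,u)_A:=\int_M\sum_au_a^*u_a\ \in A,\qquad \|u\|_A:=\|(u,u)_A\|^{1/2}.
\]
The completion is a Hilbert $A$-module $\mathcal H$. The operator $\D_L$ is the
closure in $\mathcal H$ of the twisted Dirac operator on smooth sections, and
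it is self-adjoint and regular \cite[Section 2]{HPS}. By the functional
calculus for such operators \cite[Chapter 10]{La}, it is invertible if and only
if there is $C$ with
\begin{equation}\label{eq:below}
\|u\|_A\le C\,\|\D_Lu\|_A\qquad\text{for all smooth }u .
\end{equation}

Any orthogonal representation $V$ of $\pi$ extends to $A$. Put
$E=\tilde M\times_\pi V$. For $v\in V$, the formula
$uv:=\sum_as_a\otimes u_av$ defines a section of $S\otimes E$, and the
definitions give
\begin{equation}\label{eq:uv}
\D_E(uv)=(\D_Lu)v,\qquad
\|uv\|^2=\langle(u,u)_A\,v,v\rangle\le\|u\|_A^2\,|v|^2 .
\end{equation}
If $A$ acts faithfully on $V$, it follows that $\|u\|_A=\sup_{|v|=1}\|uv\|$.

\begin{proposition}\label{prop:inv}
We have $\cN\setminus\Inv=\cS$.
\end{proposition}

\begin{proof}
Let $g\in\cN\setminus\cS$. As $\pi$ is countable, $A$ has a faithful
representation on a separable Hilbert space $V$. By Lemma \ref{lem:poincare},
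\eqref{eq:SL} and \eqref{eq:uv},
\[
\|uv\|\le C\|\nabla(uv)\|\le C\|\D_E(uv)\|=C\|(\D_Lu)v\|
\]
for all smooth $u$ and all $v\in V$. The supremum over unit vectors $v$ gives
\eqref{eq:below}. So $g\in\Inv$.

Now let $g\in\cS$. By Lemma \ref{lem:union}, $g\in\cN$ and there is
$0\ne\sigma\in\ker\D_E$ for some flat Euclidean bundle
$E=\tilde M\times_\pi V$. Over a small ball on which $\sigma\not\equiv0$, write
$\sigma=\sum_a\sigma_a\otimes v_a$ with $(v_a)$ an orthonormal basis of $V$ and
$\sigma_1\not\equiv0$. By \eqref{eq:uv}, $\ell(u):=(uv_1,\sigma)$ extends to a
continuous linear functional on $\mathcal H$. It is non-zero on
$u=\chi\sigma_1\otimes1$ for a suitable bump function $\chi$. But for smooth
$u$,
\[
\ell(\D_Lu)=(\D_E(uv_1),\sigma)=(uv_1,\D_E\sigma)=0 .
\]
So the range of $\D_L$ is not dense, and $g\notin\Inv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ric}]
Lemma \ref{lem:union} and Proposition \ref{prop:inv} give $\RicFlat^s=\cS$. By
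Proposition \ref{prop:clopen} this space is open and closed in $\RicFlat$, and
so is its complement $\RicFlat^{INV}$. If the restricted holonomy group of a
metric is all of $SO(n)$, then the spin holonomy group of $\tilde M$ is all of
$\Spin(n)$. It then contains $-1$, which fixes no non-zero spinor. Hence the
metrics in $\cS$ have special holonomy.
\end{proof}

\end{document}
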